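\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal integrability of the Laplacian]{Optimal integrability of the Laplacian for $C^{2,\alpha}$ estimates in complex and almost complex geometry}
\author{Claude}
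\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosatti, Wang, Weinkove and Yang proved $C^{2,\alpha}$ estimates for a list of nonlinear elliptic equations on almost Hermitian manifolds, given H\"older data and a pointwise bound on the Laplacian of the solution. For every equation on their list we replace the pointwise bound by an $L^p$ bound, and we find the least possible $p$ in terms of the H\"older exponent $\beta$ of the data. For the Monge-Amp\`ere equation with $\beta\le1$ it is $p=2n(n-1)/\beta-n$. The estimate holds at this exponent and fails in weak $L^p$. We also find the optimal H\"older condition on the solution, and give an application to an equation of Donaldson.
\end{abstract}

\maketitle

\section{Introduction}

A $C^{2,\alpha}$ estimate for a concave equation in complex geometry is usually reached in two steps. One first bounds the Laplacian of the solution, which makes the equation uniformly elliptic, and then appeals to the theory of Evans, Krylov and Caffarelli. Extending work of Y. Wang \cite{Wa}, Tosatti-Wang-Weinkove-Yang \cite[Theorem 1.1]{TWWY} carried out the second step for many equations at once. Their estimate is local, allows a non-integrable complex structure, and requires only H\"older bounds on the right hand side and on the background form $\chi$. Its hypothesis on the solution is
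\begin{equation}\label{old}
\|u\|_{L^\infty}\le K,\qquad \Delta u\le K.
\end{equation}
Chu \cite{Chu} found the best exponent $\alpha$ in the conclusion. In this paper we determine how far the hypothesis \eqref{old} can be weakened.

We begin with the equations. Let $(M,J,\omega)$ be a smooth almost Hermitian manifold of real dimension $2n\ge4$. Write $\ddbar u=\frac12(dJdu)^{(1,1)}$ and $\Delta u=\tr_\omega\ddbar u$. Given a real $(1,1)$ form $\chi$, which need not be closed or positive, let $\chi_u$ be one of
\begin{align}
\chi_u&=\chi+\ddbar u,\label{ord}\\
\chi_u&=\chi+\tfrac1{n-1}\big((\Delta u)\omega-\ddbar u\big).\label{nm1}
\end{align}
We call \eqref{nm1} the $(n-1)$-psh version.

\medskip\noindent
\emph{The Hessian equations, for $2\le k\le n$ (Monge-Amp\`ere when $k=n$):}
\begin{equation}\label{hess}
\chi_u^k\wedge\omega^{n-k}=e^\psi\omega^n,\qquad \chi_u^j\wedge\omega^{n-j}>0\quad(1\le j\le k).
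\end{equation}
\emph{The $\sigma_n/\sigma_k$ equations, for $2\le k\le n-1$:}
\begin{equation}\label{quot}
\chi_u^k\wedge\omega^{n-k}=e^\psi\chi_u^n,\qquad \chi_u>0.
\end{equation}
This is the full list of \cite{TWWY}. We assume $\chi\in C^\beta$ and $\psi\in C^{\alpha_0}$ with $\alpha_0,\beta\in(0,2]$. As H\"older classes, $C^1$ means $C^{0,1}$ and $C^\beta$ means $C^{1,\beta-1}$ for $\beta>1$. For \eqref{quot} we assume $\alpha_0\ge\beta$, which can always be arranged by lowering $\beta$. We attach two integers $m,d$ to each equation by the table below, and set
\begin{equation}\label{exps}
\gamma=\min\Big(\frac\beta m,\frac2{m+1}\Big),\qquad p=\frac{2n}\gamma-d(m+1).
\end{equation}
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
equation & $m$ & $d$ & $p$ when $\beta\le1$\\ \hline
Monge-Amp\`ere & $n-1$ & $1$ & $2n(n-1)/\beta-n$\\
$k$-Hessian & $k-1$ & $n-k+1$ & $2n(k-1)/\beta-k(n-k+1)$\\
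$\sigma_n/\sigma_k$ & $\max(1,n-k-1)$ & $1$ & $2nm/\beta-m-1$\\
$(n-1)$-psh Monge-Amp\`ere & $n-1$ & $n-1$ & $n(n-1)(2/\beta-1)$\\
$(n-1)$-psh $\sigma_n/\sigma_k$ & $\max(1,n-k-1)$ & $n-1$ & $2nm/\beta-(n-1)(m+1)$
\end{tabular}
\end{center}
Note that $\gamma\le1$ and $p\ge(n-d)(m+1)\ge2$. The main result is the following.

\begin{theorem}\label{main}
Let $\Omega'\Subset\Omega\Subset M$ be open, and let $\alpha\in(0,1)$ with $\alpha\le\min(\alpha_0,\beta)$. Suppose that $u\in C^2(\Omega)$ solves one of the equations in the table, and that
\[
\|u\|_{L^\infty(\Omega)}\le K,\qquad \|\Delta u\|_{L^p(\Omega)}\le K .
\]
Then
\[
\|u\|_{C^{2,\alpha}(\Omega')}\le C,
\]
where $C$ depends only on $(M,J,\omega)$, $\Omega$, $\Omega'$, $K$, the exponents, $\|\chi\|_{C^\beta(\Omega)}$ and $\|\psi\|_{C^{\alpha_0}(\Omega)}$. The bound on $\Delta u$ may be replaced by $\|u\|_{C^{2-\gamma'}(\Omega)}\le K$ for any $0<\gamma'<\gamma$. For the remaining equations, the $(n-1)$-psh Hessian equations with $k<n$, the bound on $\Delta u$ may be omitted.
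\end{theorem}

If $M$ is compact one can take $\Omega'=\Omega=M$. Both exponents in \eqref{exps} are optimal.

\begin{theorem}\label{sharp}
Fix an equation in the table and $\beta\in(0,2]$. On a ball about $0\in\mathbb C^n$ with the flat structure, there are smooth solutions $u_\varepsilon$, with a fixed constant $\psi$ and smooth forms $\chi_\varepsilon$, such that
\[
\|\chi_\varepsilon\|_{C^\beta}+\|u_\varepsilon\|_{C^{2-\gamma}}+\sup_{\lambda>0}\lambda^p\,\big|\{|\Delta u_\varepsilon|>\lambda\}\big|\le C,
\]
while $\Delta u_\varepsilon(0)\to\infty$ as $\varepsilon\to0$. If $\beta<2m/(m+1)$, in particular if $\beta<1$, such solutions also exist on a flat torus.
\end{theorem}

We next compare these theorems with earlier work. For the Monge-Amp\`ere equation in $\mathbb C^n$ with $\chi=0$ and $\psi\in C^{1,1}$, B{\l}ocki-Dinew \cite{BD} bounded the Laplacian of $W^{2,p}$ solutions when $p>n(n-1)$. An example of B{\l}ocki \cite{Bl} rules out $p<n(n-1)$, and Wang-Wang-Zhou \cite{WWZ} recently reached the endpoint. For H\"older $\psi$, Deng-Hu-Huang-Liu-Sheng-Zhang \cite{DHHLSZ} showed that $C^{1,\tau}$ solutions with $\tau>1-2/n$ are $C^{2,\alpha}$, improving on Li-Li-Zhang \cite{LLZ}. On compact K\"ahler manifolds, with a smooth K\"ahler form $\chi$, Li-Wang-Zheng \cite{LWZ} proved a global estimate that needs no Laplacian bound. Theorem \ref{sharp} shows that this does not extend to the forms $\chi$ allowed in \cite{TWWY}.

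For the $k$-Hessian equations in $\mathbb C^n$, Dinew-Ko{\l}odziej \cite{DK} treated $p>n(k-1)$, and Jin-Liu-Zhang \cite{JLZ} characterized interior regularity by a smallness condition. For the real counterparts see Urbas \cite{Ur} and Lyu \cite{Ly}.

The local results just quoted concern Hessian equations in flat space with $\chi=0$, and we claim no novelty in that case. The point here is the generality of \cite{TWWY}. When $\chi$ is only H\"older continuous the thresholds are different, and they are attained by singularities at a single point. Our argument also covers the $\sigma_n/\sigma_k$ and $(n-1)$-psh equations, arbitrary metrics, and non-integrable $J$. Two restrictions should be noted. Like \cite{TWWY}, we prove an a priori estimate for $C^2$ solutions. Also, for \eqref{quot} with $\psi$ less regular than $\chi$, Theorem \ref{main} applies after lowering $\beta$, but we do not claim that the resulting exponent is optimal.

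Theorem \ref{main} is deduced from a local statement. On $B_4\subset\R^{2n}$ consider
\begin{equation}\label{loc}
f(A)=h(x),\qquad A=\chi(x)+\LL u\in\Gamma,\qquad \LL u=\T(P^TD^2u\,P)+b(x)\cdot Du .
\end{equation}
Here $\Gamma\subset\Herm(n)\cap\{\tr>0\}$ is an open convex cone containing the positive definite matrices. The function $f\in C^1(\Gamma)$ is positive, concave and homogeneous of degree one, with $Df\ge0$. Write $F\cdot A=\tr(FA)$. If $F=Df(A)$, then
\begin{equation}\label{support}
F\cdot A=f(A),\qquad F\cdot A'\ge f(A')\quad(A'\in\Gamma),\qquad \tr F\ge f(I).
\end{equation}
We assume the following for some $c>0$, $m\ge1$, $1\le d\le n-1$ and $\iota\in\{0,1\}$, and for all $F\in Df(\Gamma)$.

\begin{description}
\item[H1] The map $\T:\Sym(2n)\to\Herm(n)$ is linear and order preserving, and $\tr\T(X)$ is a fixed positive multiple of $\tr X$. The coefficients $P(x)\in GL(2n,\R)$ and $b(x)$ are smooth on $\overline{B_4}$. Moreover $\chi\in C^\beta$ and $\log h\in C^{\alpha_0}$, with $\alpha_0\ge\beta$ if $\iota=0$.
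\item[H2] If $X\ge0$ has eigenvalues $\lambda_1(X)\le\dots\le\lambda_{2n}(X)$, then
\[
F\cdot\T(X)\ge c\,\lambda_{2d}(X)\tr F .
\]
\item[H3] If $A_1,A_2\in\Gamma$, $f(A_i)\ge1$ and $\tr A_1\ge(1+\theta)\tr A_2$ with $0<\theta\le1$, then
\[
F\cdot(A_1+A_2)-2\ge c\,\theta^2\big((\tr A_2)^{-m}\tr F+\iota\big).
\]
\end{description}

\begin{theorem}\label{local}
Assume {\bf H1}-{\bf H3} and define $\gamma,p$ by \eqref{exps}. Let $u\in C^2(B_4)$ solve \eqref{loc} with $|u|\le K$, and put $S=\tr A$. If $\|S\|_{L^p(B_4)}\le K$, or if $\|u\|_{C^{2-\gamma'}(B_4)}\le K$ for some $0<\gamma'<\gamma$, then $S\le C$ on $B_{1/4}$. The constant depends only on $K$, the exponents and the data in {\bf H1}-{\bf H3}.
\end{theorem}

The proof applies the maximum principle to the difference between an average of $u$ and $u$ itself. This device goes back to Bedford-Taylor \cite{BT} and is used in \cite{BD,HS}. Comparison with averages at two scales is a key idea of \cite{DHHLSZ}, and a good scale is selected by summing over scales in \cite{WWZ}; we use both ideas. To these we add three ingredients. We maximize over the scale, so that {\bf H3} yields a gain. We maximize over the shape of the averaging kernel, in the spirit of Krylov's auxiliary variables (see \cite{DS}), which removes the leading errors due to $J$ and $\omega$. Finally, we combine {\bf H2} with an Alexandrov-type estimate for a tubular neighborhood of the contact set. This is the source of the term $-d(m+1)$ in $p$, which the Sobolev embedding would miss.

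Section \ref{seceq} deduces Theorem \ref{main} from Theorem \ref{local}. Section \ref{secav} contains linear estimates for averages, and Section \ref{secproof} the proof of Theorem \ref{local}. The examples are constructed in Section \ref{secex}, and Section \ref{secdon} treats Donaldson's equation.

\section{The equations in a unitary frame}\label{seceq}

Here we prove Theorem \ref{main}, assuming Theorem \ref{local}. Take a chart $B_4$ and a smooth orthonormal frame $e_1,\dots,e_n,Je_1,\dots,Je_n$, and let these be the columns of $P$. The symmetric form associated with $\ddbar u$ is a constant multiple of $D^2u+J^TD^2u\,J$ plus a term linear in $Du$ \cite[Section 2]{TWWY}. Since $P^{-1}JP$ is the standard complex structure, the matrix of $\chi_u$ in this frame has the form $A$ of \eqref{loc}. For \eqref{ord}, $\T$ is a positive multiple of the projection onto Hermitian matrices. For \eqref{nm1} we compose it with
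\[
U\mapsto U^\sharp=\tfrac1{n-1}\big((\tr U)I-U\big),
\]
which is self-adjoint and preserves trace and order. In both cases $S=\tr_\omega\chi+\Delta u$.

For \eqref{hess} take $f=\sigma_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k$, and $\iota=1$. For \eqref{quot} put $q=n-k$ and take $f(A)=\sigma_q(A^{-1})^{-1/q}$ on the positive cone, and $\iota=0$. These functions are concave and increasing (see \cite[Section 2]{TWWY}), and $\log h$ is an affine function of $\psi$. Thus {\bf H1} holds.

By the min-max principle, {\bf H2} holds if $F$, or $F^\sharp$ in the case \eqref{nm1}, has $d$ eigenvalues at least $c\tr F$. Any $F\ge0$ has one such eigenvalue, and $F^\sharp$ has $n-1$. For $\lambda_1\ge\dots\ge\lambda_n$ in $\Gamma_k$, Lin-Trudinger \cite{LT} proved that $\sigma_{k-1}(\lambda|i)\ge c\,\sigma_{k-1}(\lambda)$ for $i\ge k$. So for \eqref{hess} the matrix $F$ has $n-k+1$ such eigenvalues. This gives {\bf H2} with the values of $d$ in the table.

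We turn to {\bf H3}. The affine function $A'\mapsto F\cdot A'-1$ is nonnegative on the convex set $\{f\ge1\}$. Moving $A_1$ towards $A_2$, at the cost of a factor $2$, we may therefore assume $\tr A_1=(1+\theta)T$, where $T=\tr A_2$. Put $A_0=\frac12(A_1+A_2)$ and $W=\frac12(A_1-A_2)$. We need a lower bound for $F\cdot A_0-1$.

\medskip\noindent
\emph{The Hessian equations.} By G{\aa}rding's theory \cite{Ga},
\[
\sigma_k(A_0+sW)=\sigma_k(A_0)\prod_{i=1}^k(1+s\nu_i)
\]
with real $\nu_i$, and $A_0+sW\in\Gamma_k$ exactly when all factors are positive. Hence $\nu=\max|\nu_i|<1$. Since the trace is positive on $\Gamma_k$, we also have $\nu\ge\tr W/\tr A_0\ge\theta/3$. Thus
\[
1\le\sigma_k(A_1)\sigma_k(A_2)\le(1-\theta^2/9)\,\sigma_k(A_0)^2 .
\]
So $F\cdot A_0\ge f(A_0)\ge1+c\theta^2$, and $F\cdot A_0-1\ge c\theta^2F\cdot A_0$. The $k$ roots of $s\mapsto\sigma_k(A_0-sI)$ are positive, with sum at most $CT$ and product at least $c$. Therefore $A_0-cT^{1-k}I\in\Gamma_k$, and $F\cdot A_0\ge\max(1,cT^{1-k}\tr F)$. This proves {\bf H3} with $m=k-1$.

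\medskip\noindent
\emph{The $\sigma_n/\sigma_k$ equations.} Let $Y=A_0^{-1/2}WA_0^{-1/2}$, and let
\[
G=A_0^{1/2}(I-Y^2)^{1/2}A_0^{1/2}
\]
be the geometric mean of $A_1$ and $A_2$. For an invertible matrix $V$, the inverses of $A_1,A_2,G$ are $V\operatorname{diag}(x_i)V^*$, $V\operatorname{diag}(y_i)V^*$ and $V\operatorname{diag}(\sqrt{x_iy_i})V^*$. The Cauchy-Binet formula and the Cauchy-Schwarz inequality give $\sigma_q(G^{-1})^2\le\sigma_q(A_1^{-1})\sigma_q(A_2^{-1})$, so $f(G)\ge1$. Also $A_0-G\ge\frac12WA_0^{-1}W\ge0$, and the trace of this matrix is at least $c\theta^2T$.

Let $\mu_1\ge\dots\ge\mu_n\ge1/(2T)$ be the eigenvalues of $A_0^{-1}$, and put $\Pi=\mu_1\cdots\mu_{q-1}$. Since $\sigma_q(\mu)\le1$, the eigenvalues of $D\log f(A_0)$ satisfy
\[
\frac{\mu_i^2\sigma_{q-1}(\mu|i)}{q\,\sigma_q(\mu)}\ge\frac{\mu_n^2\Pi}q .
\]
Concavity of $\log f$ gives $\log f(A_0)\ge\kappa:=c\theta^2\Pi/T$. As $\Pi/T\le2\Pi\mu_q\le2$, we may assume $\kappa\le1$. Then
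\[
f\Big(A_0-\frac\kappa{2\mu_1}I\Big)\ge\Big(1-\frac\kappa2\Big)f(A_0)\ge1 ,
\]
so $F\cdot A_0-1\ge\kappa\tr F/(2\mu_1)$. Finally, $\Pi/\mu_1\ge(2T)^{2-q}$ if $q\ge2$, and $\Pi/\mu_1\ge1$ if $q=1$. This proves {\bf H3} with $m=\max(1,q-1)$.

\medskip\noindent
\emph{The $(n-1)$-psh Hessian equations with $k<n$.} Now $F$ has two eigenvalues at least $c\tr F$, so $F^\sharp\ge c(\tr F)I$. By \eqref{support}, $u$ solves
\[
\inf_{F\in Df(\Gamma)}\frac{F\cdot(\chi+\LL u)-h}{\tr F}=0 .
\]
This is a uniformly elliptic Bellman equation whose coefficients are uniformly bounded in $C^\alpha$. Safonov's interior estimate for such equations \cite{Sa} bounds $u$ in $C^{2,\alpha'}$, for some $\alpha'>0$, in terms of $\sup|u|$ and the data.

\medskip
In all cases we have obtained an interior bound for $\Delta u$. Under \eqref{old}, the local estimate of \cite[Theorem 1.1]{TWWY}, with the sharp exponent of \cite{Chu}, bounds $u$ in $C^{2,\alpha}$ in the interior whenever $\chi$ and $\psi$ are bounded in $C^\alpha$ and $0<\alpha<1$. A covering argument completes the proof of Theorem \ref{main}.

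\section{Averages on Euclidean space}\label{secav}

In this section and the next, $u$ solves \eqref{loc}. We fix $\alpha\in(0,1)$ with $\alpha\le\min(\alpha_0,\beta)$ and put $a=\alpha/2$. Unless stated otherwise, constants depend only on the exponents and the data in {\bf H1}-{\bf H3}, and not on $K$.

Fix a smooth, radially nonincreasing probability density $\varphi$ on $\R^{2n}$, with support so small that $|P(x)y|\le1/6$ on it for all $x$. Let $\varphi_*$ be the compactly supported probability density for which $D\varphi_*$ is a negative multiple of $y\varphi(y)$. Then $\varphi_*\le C\varphi$. For $x\in B_3$, $0<t\le2$ and a real matrix $Z$ of Hilbert-Schmidt norm $|Z|\le1/2$, put $E=P(x)(I+Z)$ and
\[
\av g_{x,t,Z}=\int g(x+tEy)\varphi(y)\,dy,\qquad w(x,t,Z)=\av u_{x,t,Z}-u(x).
\]
Define $\av g^*_{x,t,Z}$ in the same way with $\varphi_*$. These averages involve only $B_{t/4}(x)$. Write $w(x,t)=w(x,t,0)$. For $r\le1$ set
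\[
\E(x,r)=r^2+\min_{L\ \mathrm{affine}}\Big(\sup_{B_r(x)}|u-L|+r^2|DL|\Big),
\]
which is nondecreasing in $r$.

\begin{lemma}\label{basic}
Let $0<t\le2r$ and $\E=\E(x,r)$, and take averages at $(x,t,Z)$.
\begin{enumerate}
\item[(i)] We have $|w(x,t,Z)|\le2\E$, $|w(x,t,Z)-w(x,t)|\le C|Z|\E$, and $\av S+\av S^*\le C\E/t^2$.
\item[(ii)] There are a fixed $c_*>0$ and a number $S_0$, independent of $t$ and $Z$, with $|S_0|\le C\E/r^2$ and
\[
t^{-1}\partial_tw(x,t,Z)=c_*\big(\av S^*-S_0\big)+O\big((|Z|+t^\alpha)\E/t^2\big).
\]
In particular, $w(x,t)\ge-C(t^2/r^2+t^\alpha)\E$.
\item[(iii)] If $|Z|<1/2$, there is a smooth function $Z(z)$ near $x$, with $Z(x)=Z$ and with first and second derivatives at $x$ bounded by $C$, such that $v(z)=\av u_{z,t,Z(z)}$ satisfies
\[
|\chi(x)+\LL v(x)-\av A|\le C(\E+t^\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ realize $\E$ and put $\tilde u=u-L$. By symmetry of $\varphi$, replacing $u$ by $\tilde u$ does not change $w$. Part (i) follows by moving all derivatives of $\tilde u$ onto the kernel.

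Two integrations by parts give $t^{-1}\partial_tw=c_*\av{\tr\T(E^TD^2\tilde u\,E)}^*$. Put $S_0=\tr(\chi(x)+b(x)\cdot DL)$. At a point $\xi\in B_{t/4}(x)$, the difference $S-S_0-\tr\T(E^TD^2\tilde u\,E)$ equals
\[
O(t^\alpha+t|DL|)+\tr(b\cdot D\tilde u)+\tr\T\big(P^TD^2\tilde u\,P-E^TD^2\tilde u\,E\big).
\]
Since $P(\xi)-E=O(|Z|+t)$, integrating by parts proves the formula in (ii). The lower bound for $w$ follows by integrating in $t$, because $S>0$.

For (iii), define a matrix $E(z)$, affine in $z$, by
\[
E(z)y=Ey+DP(x)[Ey]\,P(x)^{-1}(z-x),
\]
where $DP(x)[\,\cdot\,]$ is the directional derivative. Let $Z(z)=P(z)^{-1}E(z)-I$. For each $y$ the map $z\mapsto z+tE(z)y$ is affine. Its derivative is $P^1(\xi)P(x)^{-1}$, where $\xi=x+tEy$ and $P^1$ is the first order Taylor polynomial of $P$ at $x$. Hence
\[
\LL v(x)=\big\langle\T\big((P^1)^TD^2u\,P^1\big)+b^1\cdot Du\big\rangle,
\]
where $b^1$ is affine in $\xi$ and $b^1(x)=b(x)$. So $\LL v(x)-\av{\LL u}$ is the average of a linear operator applied to $u$, whose second order coefficients are $O(|\xi-x|^2)$ and whose first order coefficients are $O(|\xi-x|)$. On $\tilde u$ this average is $O(\E)$, by integration by parts. On $L$ it is $O(t^2|DL|)$, since odd terms average to zero. For the same reason $\av\chi=\chi(x)+O(t^\beta)$.
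\end{proof}

Next we show that upper bounds for $w$ control $\E$. Put
\[
\W(x,r)=\sup\{w(z,t)_+: z\in B_r(x),\ 0<t\le r\}.
\]

\begin{lemma}\label{decay}
For $\eta\in(0,1)$ there are $C_\eta$ and $r_\eta\in(0,1/4)$ such that, for $x\in B_{5/2}$ and $0<r\le R\le r_\eta$,
\[
\E(x,r)\le C_\eta\Big(\Big(\frac rR\Big)^{2-\eta}\E(x,R)+\sup_{r\le r'\le R}\Big(\frac r{r'}\Big)^{2-\eta}\W(x,r')\Big).
\]
\end{lemma}

\begin{proof}
Write $\E=\E(x,r)$ and $\W=\W(x,r)$, and let $\tilde u=u-L$ as before. Consider the convolutions $\mathcal A_tg(z)=\int g(z+tP(x)y)\varphi(y)\,dy$. For $z\in B_{r/2}(x)$ we have $\E(z,r/2)\le\E$ and $\mathcal A_t\tilde u(z)-\tilde u(z)=w(z,t,Z)$ with $|Z|\le Cr$. By Lemma \ref{basic},
\[
|\mathcal A_t\tilde u-\tilde u|\le e(t):=\W+C(r^\alpha+t^2/r^2)\E\quad\text{on }B_{r/2}(x),\qquad t\le r/2 .
\]
Since $\mathcal A_{t/2}^2-\mathcal A_t^2=(\mathcal A_{t/2}+\mathcal A_t)(\mathcal A_{t/2}-\mathcal A_t)$, on $B_{r/4}(x)$ we get
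\[
|D^2(\mathcal A_{t/2}^2-\mathcal A_t^2)\tilde u|\le Ce(t)/t^2,\qquad |D^2\mathcal A^2_{r/2}\tilde u|\le C\E/r^2 .
\]
Let $\lambda\le1/4$ be dyadic and $g=\mathcal A_{\lambda r}^2\tilde u$. Summing over dyadic $t/r$, we find on $B_{r/4}(x)$ that
\[
|D^2g|\le C\frac{\W+r^\alpha\E}{(\lambda r)^2}+C|\log\lambda|\frac\E{r^2},\qquad|g-\tilde u|\le2e(\lambda r),\qquad|Dg|\le\frac{C\E}{\lambda r}.
\]
Adding the linear Taylor polynomial of $g$ at $x$ to $L$ gives
\[
\E(x,\lambda r)\le C(\lambda^2|\log\lambda|+r^\alpha)\E(x,r)+C\W(x,r).
\]
Choose $\lambda$ and then $r_\eta$ so that the coefficient of $\E(x,r)$ is at most $\frac12\lambda^{2-\eta}$, and iterate.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{secproof}

The equation is used through the following proposition. It describes what happens where $w$ almost touches, from below, a profile that grows more slowly than $t^2$.

\begin{proposition}\label{contact}
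There are $N\ge1$ and $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, $0<t_0\le t_1\le\theta^N$, $0<\rho\le1/4$ and $x_0\in B_2$. Assume $H_0=w(x_0,t_0)>0$, and put
\[
H_1=(t_1/t_0)^aH_0,\qquad\Lambda_i=H_i/t_i^2 .
\]
Let $\Phi>0$ be a smooth function on $(0,2]$ with $\Phi(1)=1$, with $r\Phi'\ge a\Phi$ on $(0,2]$, and with $r\Phi'\le(2-\theta)\Phi$ on $[1/2,2]$. Suppose that for $x\in\overline{B_\rho(x_0)}$,
\begin{equation}\label{hyp}
w(x,rt_0)\le(\Phi(r)+\theta^N)H_0\quad(0<r\le2),\qquad\E(x,t_i)\le H_i/\theta\quad(i=0,1).
\end{equation}
Then
\begin{equation}\label{gain}
\theta^N\Lambda_1^{-m}\le t_1^\beta+H_1/\rho^2 .
\end{equation}
If moreover $t_1=t_0$ and $\rho^2t_0^\beta\le H_0$, then
\begin{equation}\label{mass}
\int_{B_3\cap\{S\ge\theta^N\Lambda_0\}}S\ge\theta^N\Lambda_0\,\rho^{2d}\,t_0^{2n-2d}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\theta^{2/a}$ and $\kappa=\theta^2\delta^2\le\theta^4$. We take $\theta_0$ small, so that constants can be absorbed in powers of $\theta$. The exponents $N_1,N_2,\dots$ below do not depend on $N$, which is chosen last and much larger.

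\smallskip\noindent
\emph{Step 1: the contact set.} For $r\in[\frac12,\frac32]$ and $|Z|,|Z_1|\le\frac12$, let
\[
\mathcal G=\frac{w(x,rt_0,Z)}{H_0}-\Phi(r)-(r-1)^2+\kappa\theta\,\frac{w(x,t_1,Z_1)}{H_1}-\frac{|Z|^2+|Z_1|^2}{\kappa\theta^2},
\]
and let $V(x)$ be the maximum of $\mathcal G$ over $(r,Z,Z_1)$. Since $u\in C^2$, the function $V$ is semiconvex. By \eqref{hyp} and Lemma \ref{basic}(i), there is $C_1$ such that
\begin{equation}\label{upper}
\mathcal G\le C_1\kappa-(r-1)^2-\frac{|Z|^2+|Z_1|^2}{2\kappa\theta^2},\qquad V(x_0)\ge-C_1\kappa .
\end{equation}
Set $\tilde V=V-4C_1\kappa|x-x_0|^2/\rho^2$ and $R=C_1\kappa/\rho$. Let $\CC$ be the compact set of points at which $\tilde V-\xi\cdot(x-x_0)$ attains its maximum over $\overline{B_\rho(x_0)}$ for some $|\xi|\le R$. By \eqref{upper}, these points are interior and $V\ge-2C_1\kappa$ on $\CC$.

As in the proof of Jensen's lemma, semiconvexity implies that $D\tilde V$ exists and is Lipschitz on $\CC$, and it maps $\CC$ onto $\overline{B_R}$. At almost every point of $\CC$ the function $\tilde V$ is twice differentiable, with $X=-D^2\tilde V\ge0$. The area formula gives
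\begin{equation}\label{abp}
|B_R|\le\int_\CC\det X .
\end{equation}

\smallskip\noindent
\emph{Step 2: the first order condition in $r$.} Fix $x\in\CC$ and a maximizer $(r,Z,Z_1)$, and put $t=rt_0$. By \eqref{upper}, $|r-1|\le C\theta^2$ and $|Z|+|Z_1|\le C\kappa\theta$. The relations $\mathcal G\ge-2C_1\kappa$ and $\partial_r\mathcal G=0$ give
\[
w(x,t,Z)\ge(1-C\theta^2)H_0,\qquad t^{-1}\partial_tw(x,t,Z)\le(2-\theta+C\theta^2)\Lambda_0 .
\]
Since $\Phi(\delta)\le\delta^a=\theta^2$, we also have $w(x,\delta t_0,Z)\le C\theta^2H_0$. By the mean value theorem in the variable $t^2$, there is $t'\in(\delta t_0,t)$ with
\[
(t')^{-1}\partial_tw(x,t',Z)\ge(2-C\theta^2)\Lambda_0 .
\]
At both $t$ and $t'$ the error in Lemma \ref{basic}(ii) is at most $C\theta^2\Lambda_0$. Subtracting, and using Lemma \ref{basic}(i), we obtain
\begin{equation}\label{osc}
\av S^*_{x,t',Z}-\av S^*_{x,t,Z}\ge c\theta\Lambda_0,\qquad\av S^*_{x,t,Z}\le C\Lambda_0/\theta .
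\end{equation}

Let $F=Df(A(x))$, and put $g(z)=F\cdot A(z)-h(z)$, which is nonnegative by \eqref{support}. Abbreviate $\av{\,\cdot\,}_0=\av{\,\cdot\,}_{x,t,Z}$ and $\av{\,\cdot\,}_1=\av{\,\cdot\,}_{x,t_1,Z_1}$. Consider the three matrices
\[
\av A^*_{x,t',Z},\qquad\av A^*_{x,t,Z},\qquad\av A_1,
\]
each divided by the corresponding average of $h$. By concavity all three lie in $\{f\ge1\}$. Let $A_1$ be the first, and let $A_2$ be whichever of the other two has the smaller trace. The averages of $h$ equal $h(x)(1+O(t_1^\alpha))$, so \eqref{osc} and Lemma \ref{basic}(i) give
\[
\tr A_1\ge(1+c\theta^2)\tr A_2,\qquad\tr A_2\le C\Lambda_1/\theta .
\]
Since $\varphi$ is radially nonincreasing and $\varphi_*\le C\varphi$, both starred averages of $g$ are at most $C\delta^{-2n}\av g_0$. With $\varpi=\kappa\theta H_0/H_1\le1$, condition {\bf H3} therefore yields
\begin{equation}\label{lower}
\av g_0+\varpi\av g_1\ge\theta^{N_1}\frac{H_0}{H_1}\big(\Lambda_1^{-m}\tr F+\iota\big).
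\end{equation}

\smallskip\noindent
\emph{Step 3: the second order condition in $x$.} Suppose also that $\tilde V$ is twice differentiable at $x$. Take $Z(z),v_0$ and $Z_1(z),v_1$ from Lemma \ref{basic}(iii), at the scales $t$ and $t_1$. The function $\mathcal G(z,r,Z(z),Z_1(z))$ touches $V$ from below at $x$. Hence $Y=(v_0-u)+\varpi(v_1-u)$ satisfies, at $x$,
\[
|DY|\le\theta^{-N_2}H_0/\rho,\qquad D^2Y\le-H_0X+\theta^{-N_2}H_0\rho^{-2}I .
\]
Apply $\LL$, use Lemma \ref{basic}(iii), and pair with $F$. We have
\[
F\cdot(\av A_i-A(x))=\av g_i+O(t_i^{\alpha_0}).
\]
Also $t_0^\nu\le(H_0/H_1)t_1^\nu$ for $\nu=\alpha_0$ and $\nu=\beta$, since $\nu\ge a$. Thus
\[
\av g_0+\varpi\av g_1+H_0F\cdot\T(P^TXP)\le\frac{H_0}{H_1}\Big(\theta^{-N_3}\Big(t_1^\beta+\frac{H_1}{\rho^2}\Big)\tr F+Ct_1^{\alpha_0}\Big).
\]
If $\iota=1$, the last term is absorbed by \eqref{lower}, because $t_1\le\theta^N$. If $\iota=0$, it is at most $Ct_1^\beta\tr F$, by {\bf H1} and \eqref{support}. Using \eqref{lower} and {\bf H2} and dividing by $\tr F$, we conclude that
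\begin{equation}\label{both}
\Lambda_1^{-m}+H_1\lambda_{2d}(X)\le\theta^{-N_4}\big(t_1^\beta+H_1/\rho^2\big)\qquad\text{a.e. on }\CC .
\end{equation}
The set $\CC$ has positive measure by \eqref{abp}, so \eqref{gain} follows.

\smallskip\noindent
\emph{Step 4: the volume estimate.} Under the additional assumptions, \eqref{both} gives $\lambda_{2d}(X)\le2\theta^{-N_4}\rho^{-2}$. Put $\sigma=t_0/R$. Then
\[
\det X\le(2\theta^{-N_4}\rho^{-2})^{2d}\,\sigma^{2d-2n}\det(I+\sigma X).
\]
The map $-D\tilde V$ is monotone on $\CC$. Hence $x\mapsto x-\sigma D\tilde V(x)$ is injective on $\CC$, and its image lies in the closed $t_0$-neighborhood $\CC'$ of $\CC$. By the area formula and \eqref{abp},
\[
|\CC'|\ge\int_\CC\det(I+\sigma X)\ge\theta^{N_5}\rho^{2d}t_0^{2n-2d}.
\]
Choose a maximal disjoint family of balls of radius $t_0$ centered in $\CC$. Their union $U$ has $|U|\ge c|\CC'|$. By \eqref{osc} and $t'\ge\delta t_0$, the mean of $S$ over each ball is at least $\theta^{N_6}\Lambda_0$. Removing the set where $S<\frac12\theta^{N_6}\Lambda_0$ loses at most half of $\int_US$. This proves \eqref{mass}.
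\end{proof}

We first use \eqref{gain} to show that smallness at one scale implies regularity.

\begin{proposition}\label{eps}
There are $\varepsilon,s_0>0$ with the following property. Let $s\le s_0$ and $Q=\varepsilon s^{-\gamma}$, and suppose that on $\overline{B_1}$,
\begin{equation}\label{small}
\E(x,s)\le Qs^2,\qquad w(x,t)\le Qs^{2-a}t^a\quad(0<t\le2s).
\end{equation}
If $|u|\le K$, then $S\le C(s,K)$ on $B_{1/4}$.
\end{proposition}

\begin{proof}
Let $\eta=\alpha/(3N+2)$. For $0<\tau\le1$ put $\ell(x)=\big(\tau+4(|x|-\frac12)_+\big)^2$ and
\[
W_\tau(x,t)=4Q\Big(\frac{t^2}{1+(t/s)^\eta}+(s\ell(x))^{2-a}t^a\Big).
\]
We claim that $w<W_\tau$ on $\overline{B_1}\times(0,2s]$ for every $\tau$. By \eqref{small} this holds wherever $t\ge s$ or $\ell\ge1$, and in particular it holds for $\tau=1$. As $u\in C^2$, we have $w=O(t^2)$ as $t\to0$. So if the claim fails, there is $\tau>0$ for which $w\le W_\tau$, with equality at a point $(x_0,t_0)$. Necessarily $0<t_0<s$, $\ell(x_0)<1$ and $|x_0|<3/4$. Put
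\[
t_1=\lambda s=\max(t_0,s\ell(x_0)),\qquad\theta=c_1\lambda^\eta,\qquad\rho=\theta^{N+1}\lambda^{1/2},
\]
with $c_1$ a small constant, and let $\Phi(r)=W_\tau(x_0,rt_0)/H_0$. We check the hypotheses of Proposition \ref{contact}. Note that
\[
2Qt_1^{2-a}t_i^a\le H_i\le8Qt_1^{2-a}t_i^a\qquad(i=0,1).
\]

Clearly $r\Phi'\ge a\Phi$. Let $r\in[1/2,2]$. If $t_1=t_0$, then $r\Phi'/\Phi\le2-\eta\lambda^\eta/6$. If $t_1>t_0$, the second term of $W_\tau(x_0,rt_0)$ is at least a quarter of the first, so $r\Phi'/\Phi\le2-(2-a)/5$. In both cases $r\Phi'\le(2-\theta)\Phi$.

The function $\sqrt\ell$ is $4$-Lipschitz and $\ell(x_0)\le\lambda$. So for $|x-x_0|\le\rho$ and $t\le2t_0$,
\[
W_\tau(x,t)-W_\tau(x_0,t)\le C\rho\lambda^{-1/2}Qt_1^{2-a}t_0^a\le\theta^NH_0 .
\]
For such $x$ and for $r'\le s$, we have $s\ell\le C(t_1+r')$ on $B_{r'}(x)$. Hence $\W(x,r')\le CQ\big((r')^2+t_1^{2-a}(r')^a\big)$. Lemma \ref{decay} with $R=s$, together with \eqref{small}, gives
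\[
\E(x,r)\le CQ\big(s^\eta r^{2-\eta}+t_1^{2-a}r^a\big)\le C\lambda^{-\eta}Qt_1^{2-a}r^a\qquad(r\le t_1).
\]
Thus \eqref{hyp} holds if $c_1$ is small. Finally, $t_1\le\theta^N$ if $s_0$ is small.

Since $\Lambda_1\le8Q$, inequality \eqref{gain} now reads
\[
Q^{-m}\le C\lambda^{-(3N+2)\eta}\big(s^\beta\lambda^\beta+Qs^2\lambda\big)\le C(s^\beta+Qs^2).
\]
But $m\gamma\le\beta$ and $(m+1)\gamma\le2$. We get $1\le C(\varepsilon^m+\varepsilon^{m+1})$, which is false for small $\varepsilon$. This proves the claim.

Letting $\tau\to0$ gives $w\le4Qt^2$ on $B_{1/2}$. Letting $t\to0$ and using $S>0$, we obtain
\[
-C(1+|Du|)\le\tr(P^TD^2u\,P)\le CQ\qquad\text{on }B_{1/2}.
\]
Linear interior $W^{2,p'}$ estimates with $p'>2n$ now bound $Du$ on $B_{1/4}$, and the proposition follows.
\end{proof}

Next we use \eqref{mass} to find a scale at which \eqref{small} holds. Let $\zeta(x)=2-|x|$ and $\Phi_0(r)=r^a+r^{2-\gamma/2}$. Given $\varepsilon_1>0$, call $s$ \emph{good} if
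\[
\zeta(x)^{2n}w(x,t)\le\varepsilon_1s^{2-\gamma}\Phi_0(t/s)\qquad\text{for all }x\in B_2,\ 0<t\le1 .
\]

\begin{proposition}\label{bad}
Suppose $|u|\le K$ and $\|S\|_{L^p}\le K$. There are $s_1,c_2>0$, depending also on $\varepsilon_1$ and $K$, such that every $s\le s_1$ which is not good satisfies
\[
s^{-\gamma(p-1)}\int_{B_3\cap\{S\ge c_2s^{-\gamma}\}}S\ge c_2 .
\]
\end{proposition}

\begin{proof}
Let $(x_0,t_0)$ maximize $\zeta^{2n}w(x,t)/\Phi_0(t/s)$. The maximum is attained because $w=O(t^2)$. Put $\zeta_0=\zeta(x_0)>0$, $H_0=w(x_0,t_0)$ and $\mu=H_0t_0^{\gamma-2}$. Since $s$ is not good and $2-\gamma-a\ge1/2$,
\begin{equation}\label{mu}
\mu\ge\varepsilon_1\zeta_0^{-2n}\max\big((s/t_0)^{1/2},(t_0/s)^{\gamma/2}\big).
\end{equation}
In particular
\begin{equation}\label{tiny}
t_0^{2-\gamma/2}\zeta_0^{-2n}\le\varepsilon_1^{-1}s^{\gamma/2}H_0\le2K\varepsilon_1^{-1}s^{\gamma/2},
\end{equation}
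so $t_0$ and $t_0/\zeta_0$ are as small as we like when $s_1$ is small.

Let $\Phi(r)=\Phi_0(rt_0/s)/\Phi_0(t_0/s)$, so that $a\le r\Phi'/\Phi\le2-\gamma/2$. By maximality,
\[
w(x,t)\le(\zeta_0/\zeta(x))^{2n}\,\Phi(t/t_0)H_0 .
\]
Apply Lemma \ref{decay} with $\eta=\gamma/2$ and $R=\min(\zeta_0/4,r_\eta)$. For $|x-x_0|\le\zeta_0/4$ and $s_1$ small, \eqref{tiny} gives
\[
\E(x,t_0)\le C(K+1)(t_0/\zeta_0)^{2-\gamma/2}+CH_0\le CH_0 .
\]
Hence Proposition \ref{contact} applies with a fixed $\theta$, with $t_1=t_0$, and with
\[
\rho=\min\big(c\zeta_0,(H_0/t_0^\beta)^{1/2}\big)
\]
for a small fixed $c$.

From now on constants may depend on $\varepsilon_1$ and $K$. By \eqref{mu}, $\mu\ge c$ and $\zeta_0^2\ge c\mu^{-1/n}$. Since $\beta\ge m\gamma$ and $2\ge(m+1)\gamma$,
\[
\rho^2\ge c\min(\zeta_0^2,\mu)\,t_0^{2-(m+1)\gamma}\ge c\,\mu^{-1/n}t_0^{2-(m+1)\gamma}.
\]
Recall that $\Lambda_0=\mu t_0^{-\gamma}$ and $\gamma p=2n-d(m+1)\gamma$. The powers of $t_0$ in \eqref{mass} then cancel, and
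\begin{equation}\label{level}
\Lambda_0^{p-1}\int_{B_3\cap\{S\ge c\Lambda_0\}}S\ge c\,\mu^{p-d/n}.
\end{equation}
The left side is at most $C\int S^p\le C$, so $\mu\le C$. By \eqref{mu}, $t_0$ is comparable to $s$, and so $\Lambda_0$ is comparable to $s^{-\gamma}$. The proposition now follows from \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{eps}, it is enough to verify \eqref{small} for some $s\le s_0$ that is bounded below in terms of the permitted quantities.

If $\|u\|_{C^{2-\gamma'}}\le K$, then $w(x,t)\le2\E(x,t)\le C(K+1)t^{2-\gamma'}$, and any sufficiently small $s$ will do.

Suppose instead that $\|S\|_{L^p}\le K$. If $s$ is small and good, then $w\le4^n\varepsilon_1s^{2-\gamma}\Phi_0(t/s)$ on $B_{3/2}$. Lemma \ref{decay} with $\eta=\gamma/2$ gives
\[
\E(x,s)\le C(K+1)s^{2-\gamma/2}+C\varepsilon_1s^{2-\gamma}\qquad\text{on }\overline{B_1}.
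\]
Fix $\varepsilon_1$ small compared with $\varepsilon$. Then \eqref{small} holds for every good $s\le s_2$, where $s_2\le\min(s_0,s_1)$ depends only on $K$ and the data. Since $p>1$, summing a geometric series under the integral sign gives
\[
\sum_{j\ge0}2^{j\gamma(p-1)}\int_{\{S\ge c_22^{j\gamma}\}}S\le Cc_2^{1-p}\int S^p .
\]
By Proposition \ref{bad}, only a bounded number of the scales $2^{-j}\le s_2$ fail to be good. So there is a good scale $s\le s_2$ with a uniform lower bound.
\end{proof}

\section{Optimality of the exponents}\label{secex}

In this section we prove Theorem \ref{sharp}. We first choose $u$, and then take $\chi$ to be the multiple of $\omega$ for which the equation holds. Choose the constant $\psi$ so that the equation becomes $\sigma_k(A)=1$ or $\sigma_n(A)=\sigma_k(A)$. Write $z=(z',z'')\in\mathbb C^{n-d}\times\mathbb C^d$ and $\nu=m\gamma$.

In each construction there is a function $R=R_\varepsilon(z)>0$, Lipschitz uniformly in $\varepsilon$, with $R_\varepsilon(0)\to0$. We work on a fixed small ball, where $R$ is small. Write $g=O_*(R^\mu)$ if $|D^ig|\le CR^{\mu-i}$ for $i\le2$, uniformly in $\varepsilon$. For $0<\mu\le2$ this implies a uniform $C^\mu$ bound, as one sees by treating separately the pairs of points with $|z-\tilde z|\le cR(z)$ and with $|z-\tilde z|>cR(z)$. We shall arrange that $u=O_*(R^{2-\gamma})$, that $|\{R<r\}|\le Cr^{\gamma p}$, and that
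\begin{equation}\label{block}
U=(u_{i\bar j})=\begin{pmatrix}U'&O_*(R^{(\nu-\gamma)/2})\\ O_*(R^{(\nu-\gamma)/2})&O_*(R^\nu)\end{pmatrix},\qquad cR^{-\gamma}I\le U'=O_*(R^{-\gamma}).
\end{equation}
Then $\Delta u$ is comparable to $R^{-\gamma}$, and all the assertions about $u_\varepsilon$ follow.

\medskip\noindent
\emph{The choice of $\chi$.} Let $A_0=U$ in the case \eqref{ord} and $A_0=U^\sharp$ in the case \eqref{nm1}, where $z'\in\mathbb C$. After reordering the coordinates, $A_0$ also has the form \eqref{block}. Its large block $G$ has size $j=k-1$ for \eqref{hess} and $j=n-1$ for \eqref{quot}. Let $\Sigma=O_*(R^\nu)$ be the trace of the Schur complement of $G$ in $A_0$. We look for
\[
\chi=(e_0+R^\nu\tau)\omega,\qquad A=A'+e_0I,\qquad A'=A_0+R^\nu\tau I .
\]
Here $e_0=0$, except for \eqref{quot} with $k=n-1$. In that case $e_0=1$ and
\[
\sigma_n(A)-\sigma_{n-1}(A)=\sigma_n(A')-\sigma_{n-2}(A')-2\sigma_{n-3}(A')-\cdots .
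\]
A principal minor of $A'$ with $l$ indices in the large block and $l'$ outside it is a polynomial in $\tau$ with coefficients $O_*(R^{-l\gamma+l'\nu})$. Expand the equation in principal minors and divide by $R^\nu\det G$. In every case the result is
\begin{equation}\label{tau}
(n-j)\tau=R^{-\nu}\big(\sigma_m(G^{-1})-\Sigma\big)+\sum_{i=0}^nc_i\tau^i,\qquad c_i=O_*(R^\gamma).
\end{equation}
The first term on the right is $O_*(1)$. For small $R$, the implicit function theorem gives a smooth solution $\tau=O_*(1)$, so $\chi$ is bounded in $C^\nu$. If the first term is $O_*(R^\gamma)$, then $\tau=O_*(R^\gamma)$ and $\chi$ is bounded in $C^{\nu+\gamma}$.

The solution is admissible. Indeed, $\sigma_l(A)=(1+o(1))\sigma_l(G)>0$ for $l\le j$, and $\sigma_{j+1}(A)>0$ by the equation.

\medskip\noindent
\emph{The case $\beta<2m/(m+1)$.} Here $\nu=\beta$. Put $\vartheta=1-(m+1)\gamma/2\in(0,1)$, and define $R$ and $u$ by
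\[
\frac{|z'|^2}{R^2}+\frac{|z''|^2+\varepsilon^2}{R^{2\vartheta}}=1,\qquad u=R^{2-\gamma}.
\]
The function $R$ is smooth in $(z',z'',\varepsilon)\ne0$. It is homogeneous of degree one when $z'$ has weight $1$ and $(z'',\varepsilon)$ has weight $\vartheta$. This gives the orders in \eqref{block}, and $|\{R<r\}|\le Cr^{2(n-d)+2d\vartheta}=Cr^{\gamma p}$.

To see that $U'>0$, put $x=|z'|^2$. Then $\partial R/\partial x>0$, and
\[
\log x=2\log R+\log\big(1-(|z''|^2+\varepsilon^2)R^{-2\vartheta}\big)
\]
is a concave function of $\log R$. Hence $u$ is a strictly convex function of $\log x$, and the eigenvalues $u_x$ and $(xu_x)_x$ of $U'$ are positive. Homogeneity gives $U'\ge cR^{-\gamma}I$.

The functions $u_\varepsilon$ are uniformly smooth away from the origin, so we may cut them off and regard them as functions on a torus. For each Hermitian matrix $A_0$ there is a unique $e\in\R$ with $A_0+eI\in\Gamma$ and $f(A_0+eI)=1$, and $e$ depends smoothly on $A_0$. Taking $\chi=e\,\omega$ extends the example to the torus.

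\medskip\noindent
\emph{The case $\beta\ge2m/(m+1)$.} Here $\nu+\gamma=2$ and $\gamma p=2(n-d)$. We smooth out a Pogorelov-type solution (cf.\ \cite{Bl}). Let $\phi=\frac2m\log(1+\frac m2|z_n|^2)$, so that $\phi_{n\bar n}=e^{-m\phi}$. Put
\[
x=|z'|^2e^\phi,\qquad u=\int_0^x\frac{y(s)}s\,ds+\varepsilon\phi,\qquad R^2=|z'|^2+\varepsilon^{1+1/m},
\]
with $y$ to be chosen. The eigenvalues of $U'$ are $e^\phi y/x$, with multiplicity $n-d-1$, and $e^\phi y'(x)$. The Schur complement of $U'$ in $U$ has trace $(y+\varepsilon)e^{-m\phi}$.

In the case \eqref{ord}, the condition $\Sigma=\sigma_m(G^{-1})$ becomes
\[
y+\varepsilon=\binom{j-1}m\Big(\frac xy\Big)^m+\binom{j-1}{m-1}\Big(\frac xy\Big)^{m-1}\frac{dx}{dy}.
\]
This is solved by $x^m=y^m(k_1y+k_2\varepsilon)$, for suitable constants $k_1,k_2>0$.

In the case \eqref{nm1}, we have $(n-1)G=e^\phi y'I+O_*(R^\nu)$ and $(n-1)\Sigma=(y+\varepsilon)e^{-m\phi}+O_*(R^{\nu+\gamma})$. So $\Sigma-\sigma_m(G^{-1})=O_*(R^{\nu+\gamma})$ provided that $y+\varepsilon$ is a certain positive multiple of $(dx/dy)^m$. This is solved by $x=k_3\big((y+\varepsilon)^{1+1/m}-\varepsilon^{1+1/m}\big)$.

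In both cases $y(x)=\varepsilon y_1(x/\varepsilon^{1+1/m})$, where $y_1$ is smooth on $[0,\infty)$ and $y_1(0)=0$. The functions $y_1/x$ and $y_1'$ are comparable to $(1+x)^{-1/(m+1)}$, and each differentiation improves the decay by a factor $(1+x)^{-1}$. Since $\varepsilon\le R^\nu$, this gives \eqref{block} and $u=O_*(R^{2-\gamma})$. The first term on the right of \eqref{tau} is $O_*(R^\gamma)$, so $\chi$ is bounded in $C^{1,1}$. This completes the proof of Theorem \ref{sharp}.

\section{Donaldson's equation}\label{secdon}

We close with the Calabi-Yau equation $\tilde\omega^n=\sigma$ for a symplectic form $\tilde\omega$ compatible with $J$, introduced by Donaldson \cite{Do}. In \cite[Theorem 5.1]{TWWY}, a local H\"older estimate for $\tilde\omega$ is derived from a pointwise bound on its trace. We show that an integral bound is enough; in real dimension four the exponent below is $8$. The reduction to a scalar equation is a variant of the one in \cite{TWWY}.

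\begin{theorem}\label{don}
Let $p_0=2n^2-n+2$ and $\Omega'\Subset\Omega\Subset M$. Let $\tilde\omega$ be a smooth symplectic form on $\Omega$, compatible with $J$, such that
\[
\tilde\omega^n=e^\psi\omega^n,\qquad\|\psi\|_{C^{\alpha_0}(\Omega)}+\|\tr_\omega\tilde\omega\|_{L^{p_0}(\Omega)}\le K .
\]
Then $\|\tilde\omega\|_{C^\alpha(\Omega')}\le C$ for $\alpha=\min(\alpha_0,1-2n/p_0)$, where $C$ depends only on $(M,J,\omega)$, $\Omega$, $\Omega'$, $\alpha_0$ and $K$.
\end{theorem}

\begin{proof}
On a coordinate ball, solve $\Delta u=\tr_\omega\tilde\omega$ with zero boundary values. Then $u$ is bounded in $W^{2,p_0}$, and hence in $C^{1,\beta}$ with $\beta=1-2n/p_0$. The form $\chi=\tilde\omega-\ddbar u$ is of type $(1,1)$, trace-free, and bounded in $L^{p_0}$. Since $\tilde\omega$ and $dJdu$ are closed,
\[
d\chi=d\Theta,\qquad\Theta=\tfrac12(dJdu)^{(2,0)+(0,2)} .
\]
The form $\Theta$ is linear in $Du$ and contains no second derivatives \cite[Section 2]{TWWY}, so it is bounded in $C^\beta$.

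On trace-free $(1,1)$ forms the operator $d$ has injective symbol. Indeed, if $\xi\ne0$ and $\xi\wedge\chi=0$, then $J$-invariance makes $\chi$ a multiple of $\xi\wedge J\xi$, and the trace condition forces $\chi=0$. Composing with the adjoint gives a second order elliptic system for $\chi$, whose right hand side consists of at most two derivatives of $\Theta$. Interior Schauder estimates then bound $\chi$ in $C^\beta$ on a smaller ball.

Now $(\chi+\ddbar u)^n=e^\psi\omega^n$. The inequality $p_0\ge2n(n-1)/\beta-n$ is equivalent to $p_0(p_0-2n^2+n)\ge2n^2$, which holds. Theorem \ref{main} bounds $u$ in $C^{2,\alpha}$, and the result follows.
\end{proof}

\begin{remark}
We do not claim that $p_0$ is optimal, since the forms $\chi$ arising in this proof are special. Donaldson's conjecture, which asks for a global estimate in dimension four with no hypothesis on the trace, is not settled by Theorem \ref{don}.
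\end{remark}

\end{document}
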